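\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb,dsfont,array}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}
\usepackage[hmargin=2cm, vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Reversibility and nonlocality]{Reversibility and local tomography do not bound the nonlocality of a bipartite system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probabilistic theory is reversible if its reversible transformations act transitively on pure states. It has been conjectured that reversible, locally tomographic theories embed in quantum theory, even when their dynamics is discrete. A bipartite counterexample is constructed. It consists of two identical systems which can be swapped, and a finite group of transformations which carries a pure product state to a state with CHSH value arbitrarily close to four. It follows that every bipartite no-signalling behaviour with positive entries occurs in a reversible, locally tomographic composite. The example extends to any number of parties, provided that these are not required to be interchangeable. As in stabiliser theory, the set of measurements is restricted. The conjecture is not decided here for theories with unlimited interchangeable copies of each system.
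\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In 1994 Popescu--Rohrlich \cite{por} pointed out that the no-signalling principle allows the Clauser--Horne--Shimony--Holt (CHSH) expression to reach four, whereas quantum theory stops at Tsirelson's bound $2\sqrt2$ \cite{tsi}. Their correlation, the \emph{PR box}, belongs to a consistent probabilistic theory now called boxworld \cite{bar}. Boxworld shares with quantum theory the property of \emph{local tomography}: a joint state is determined by the joint statistics of local measurements. Its dynamics is very different.
\begin{theorem}[Gross--M\"uller--Colbeck--Dahlsten \cite{gmcd}]\label{box}
Every reversible transformation of a collection of identical non-classical boxworld systems is composed of local relabellings and a permutation of the systems. In particular, a PR box cannot be prepared reversibly from a product state.
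\end{theorem}
In classical and quantum theory, any two pure states of a system are related by a reversible transformation. This property, called \emph{reversibility}, appears among the axioms in the reconstructions of quantum theory by Hardy \cite{har}, Daki\'c--Brukner \cite{dab} and Masanes--M\"uller \cite{mam}. Theorem \ref{box} suggests that it might explain Tsirelson's bound. De la Torre--Masanes--Short--M\"uller \cite{tmsm} asked whether the following holds, and Koberinski--M\"uller \cite{kom}, referring to Al-Safi--Short \cite{als}, record it as a conjecture in which continuity of the dynamics is expressly not assumed.
\begin{conj}[The Reversibility Conjecture]\label{revconj}
Every reversible, locally tomographic theory can be embedded in quantum theory.
\end{conj}
An embedding is the most that can be hoped for, because stabiliser theory and the toy theory of Spekkens \cite{spe} satisfy both hypotheses. However the word is made precise, an embedding which preserves probabilities and respects the division into subsystems implies Tsirelson's bound.

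\bigskip\noindent

For continuous dynamics there is strong evidence when the local state spaces are Euclidean balls.
\begin{theorem}[Masanes--M\"uller--P\'erez-Garc\'ia--Augusiak \cite{mmpa}]
Consider a locally tomographic composite of two Euclidean balls of equal dimension, with all local measurements allowed. If connected groups of reversible transformations act transitively on the local and on the joint pure states, then the composite either has no entangled states or is the quantum theory of two qubits.
\end{theorem}
The earlier results closest to this work exclude the reversible creation of super-quantum correlations
\begin{enumerate}
\item in boxworld (Gross--M\"uller--Colbeck--Dahlsten \cite{gmcd}; Al-Safi--Short \cite{als});
\item in maximal tensor products of several further families of state spaces (Al-Safi--Richens \cite{alr});
\item for continuous dynamics on identical qubits (de la Torre--Masanes--Short--M\"uller \cite{tmsm});
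\item for continuous dynamics on Euclidean balls of other dimensions (\cite{mmpa} for two balls; Krumm--M\"uller \cite{krm} for any number, with all local rotations allowed).
\end{enumerate}

Each of these prescribes the local state spaces or the rule of composition. It will be shown that when neither is prescribed, reversibility does not bound the nonlocality of a bipartite system. A \emph{reversible pair} is a locally tomographic composite of two identical systems, such that the single system and the composite are both reversible, and the swap is one of the reversible transformations (Definition \ref{pair}).
\begin{thmx}[Theorem \ref{prthm}]
For every $0<\lambda<1$ there is a reversible pair, with finitely many pure states, in which a reversible transformation of order two sends a pure product state to a state realising the PR box with visibility $\lambda$. Its CHSH value is $4\lambda$.
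\end{thmx}
For $\lambda>1/\sqrt2$ this pair cannot be embedded in quantum theory. Such pairs can be placed side by side without losing reversibility:
\begin{thmx}[Theorem \ref{many}]
Any family of reversible pairs is part of a multipartite model in which every finite set of subsystems is a reversible system, and is a locally tomographic composite across each of its bipartitions.
\end{thmx}
Together with a simulation theorem of Forster--Wolf \cite{fow}, this determines the correlations of reversible pairs up to the boundary of the no-signalling polytope.
\begin{thmx}[Theorem \ref{all}]
Every bipartite no-signalling behaviour with finitely many inputs and outputs, and with all probabilities positive, is realised exactly by a reversible pair.
\end{thmx}

These results refute Conjecture \ref{revconj} for bipartite theories, and for multipartite theories whose subsystems are not assumed to be interchangeable. They fall short of a refutation under every reading of the conjecture, in two respects. First, the pair does not come with further copies of its subsystem, each able to interact with all the others, as is assumed in (\cite{tmsm}, Theorem 2). Second, not every positive functional on the local state space is an allowed effect, so the no-restriction hypothesis fails, as it does for stabiliser theory and for the toy theory. Neither stronger hypothesis is treated here; see Section \ref{limits}.

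\bigskip\noindent

The states of the model are real functions on a finite vector space, and the transformations are linear changes of variable followed by multiplication by a character. This is the familiar description of discrete phase-space theories by characteristic functions (see \cite{gro}). There a pure state is supported on a subspace. Here it is large on twelve nonzero points which encode the PR box, zero on a small exceptional set, and very small with random signs elsewhere. The difficulty is to ensure that measuring one half of \emph{any} joint pure state leaves the other half in a mixture of local pure states. The changes of variable are taken from a unitary group in characteristic two, and this makes the conditional states sparse, up to a small error. The random signs put enough sparse functions into the local state space.

\bigskip\noindent

Section \ref{gpt} fixes the framework. Section \ref{geom} contains the finite geometry and the choice of signs, and Section \ref{model} defines the model. The conditional states are analysed in Section \ref{cond}. Theorems A, B and C are deduced in Section \ref{corr}, which ends with some questions. No computer calculation is used.

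\subsection{Notation}
All groups of transformations constructed below are finite. The recurring symbols are as follows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}p{0.22\textwidth}p{0.70\textwidth}@{}}
\textbf{Notation} & \textbf{Meaning}\\
\hline
\multicolumn{2}{@{}l}{\emph{Finite geometry: Section \ref{geom}}}\\
$F_0\subset F$ & The fields with $q$ and $q^2$ elements, where $q$ is an odd power of two.\\
$N,\ T$ & The norm $F\to F_0$, and the group of elements of norm one.\\
$X_0\subset X$ & The spaces $F_0^4$ and $F^4$, with standard basis $e_1,\dots,e_4$.\\
$\sigma$ & The sum of the coordinates, $\sigma:X\to F$.\\
$C,\ C_0,\ Z$ & The core, the core together with zero, and the exceptional set.\\[4pt]
\multicolumn{2}{@{}l}{\emph{The model: Sections \ref{model} and \ref{cond}}}\\
$\one_Y,\ \one_x$ & The indicator functions of $Y\subseteq X$ and of $x\in X$.\\
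$w,\ \Omega$ & The basic pure state and the local state space.\\
$s,\ \eps$ & The size of $w$ on $C$, and outside $Z$.\\
$m_x^{\pm}$ & The two effects of the measurement labelled by $x\neq0$.\\
$\psi_g$ & The joint pure state $(w\otimes w)\circ g$, for $g\in U_2(F)$.
\end{tabular}
\end{center}

\section{Probabilistic Theories}\label{gpt}
General references for this section are Barrett \cite{bar} and, for restricted sets of effects, Janotta--Lal \cite{jal}.
\begin{definition}\label{system}
A \emph{system} $A$ consists of a finite-dimensional real vector space $V_A$, a functional $u_A\in V_A^*$, and:
\begin{enumerate}
\item[(i)] a compact convex set of \emph{states} $\Omega_A\subseteq u_A^{-1}(1)$, which spans $V_A$;
\item[(ii)] a closed convex cone of \emph{effects} $\mathcal E_A\subseteq V_A^*$, which are nonnegative on $\Omega_A$;
\item[(iii)] a group of \emph{reversible transformations} $G_A\leq GL(V_A)$, which preserves $\Omega_A$ and $\mathcal E_A$.
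\end{enumerate}
A \emph{measurement} is a finite family of effects with sum $u_A$. The effects occurring in measurements are required to generate $\mathcal E_A$ and to span $V_A^*$. The \emph{pure states} are the extreme points of $\Omega_A$, and $A$ is \emph{reversible} if $G_A$ acts transitively on them.
\end{definition}
\begin{definition}\label{composite}
A \emph{locally tomographic composite} of $A$ and $B$ is a system $AB$, with $V_{AB}=V_A\otimes V_B$ and $u_{AB}=u_A\otimes u_B$, such that:
\begin{enumerate}
\item[(i)] tensor products of states, of effects, and of reversible transformations of $A$ and $B$ belong to $\Omega_{AB}$, $\mathcal E_{AB}$ and $G_{AB}$ respectively;
\item[(ii)] for all $\psi\in\Omega_{AB}$, $m\in\mathcal E_A$ and $m'\in\mathcal E_B$,
$$(\operatorname{id}\otimes m')(\psi)\in\mathbb R_{\geq0}\,\Omega_A,\qquad (m\otimes\operatorname{id})(\psi)\in\mathbb R_{\geq0}\,\Omega_B.$$
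\end{enumerate}
\end{definition}
Condition (ii) says that marginal and conditional states are states. It guarantees that every adaptive sequence of joint reversible transformations, local measurements and local preparations on the two systems has well-defined probabilities. No third system is postulated. In particular, a measurement of $A$ which uses up $B$ as an ancilla is a measurement of $AB$, and is not required to be a local measurement of $A$.
\begin{definition}\label{pair}
A \emph{reversible pair} is a locally tomographic composite $AA$ of two copies of a system $A$, such that $A$ and $AA$ are reversible, and $G_{AA}$ contains the swap of the tensor factors.
\end{definition}
For example, the probability distributions on the square of a finite set, with all nonnegative effects and all permutations, form a \emph{classical} reversible pair. Reversibility will always be obtained from the following observation.
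\begin{lemma}\label{orbit}
The extreme points of the convex hull of an orbit of a finite linear group are exactly the points of that orbit.
\end{lemma}
\begin{proof}
The set of extreme points is non-empty, invariant under the group, and contained in the orbit.
\end{proof}

A \emph{behaviour} is a family of probability distributions $p(\xi,\eta\mid i,j)$ of two outputs given two inputs, all ranging over finite sets. It is \emph{no-signalling} if the distribution of $\xi$ does not depend on $j$, and that of $\eta$ does not depend on $i$. A composite \emph{realises} $p$ if
$$p(\xi,\eta\mid i,j)=(m_{\xi|i}\otimes m'_{\eta|j})(\psi)$$
for a state $\psi$ and local measurements $(m_{\xi|i})_\xi$ and $(m'_{\eta|j})_\eta$. Every such behaviour is no-signalling.

For the PR box it is convenient to take $i\in\{1,2\}$, $j\in\{3,4\}$ and $\xi,\eta\in\{\pm1\}$. Put $\omega_{24}=-1$, and $\omega_{ij}=1$ otherwise. The \emph{PR box with visibility $\lambda$} is
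\begin{equation}\label{pr}
p_\lambda(\xi,\eta\mid i,j)=\tfrac14(1+\lambda\,\omega_{ij}\,\xi\eta).
\end{equation}
Its CHSH value $\sum\omega_{ij}\,\xi\eta\,p_\lambda(\xi,\eta\mid i,j)$ equals $4\lambda$. By \cite{tsi}, this value is at most $2\sqrt2$ for every quantum state and all commuting measurements of the two parties, in any dimension.

\section{Finite Geometry}\label{geom}
Let $q=2^r$ with $r\geq3$ odd, and let $F_0\subset F$ be the fields with $q$ and $q^2$ elements. Write
$$\bar\alpha=\alpha^q,\qquad N(\alpha)=\alpha\bar\alpha,\qquad T=\{k\in F\colon N(k)=1\}.$$
Then $|T|=q+1$. On $F_0$ the norm is squaring, so $T\cap F_0=\{1\}$. Since three does not divide $q-1$,
\begin{equation}\label{nocube}
z^2+z+1\neq0\qquad(z\in F_0).
\end{equation}
Let $X=F^4$ and $X_0=F_0^4$, and let $\sigma(x)$ be the sum of the coordinates of $x\in X$.

\subsection{The Core}
Fix $c\in F_0\setminus\{0,1\}$, and let $D=\{0,1,c,1+c\}$, an additive subgroup of $F_0$. Write $i\sim j$ when one of the two indices is in $\{1,2\}$ and the other is in $\{3,4\}$. For $i\sim j$ put
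$$L_{ij}=\{e_j+t(e_i+e_j)\colon t\in D\}=L_{ji}.$$
\begin{definition}
The \emph{core} is the twelve-point set $C=\bigcup_{i\sim j}L_{ij}\subset X_0$. Put $C_0=C\cup\{0\}$.
\end{definition}
Every $y\in C$ has $\sigma(y)=1$, so distinct points of $C$ are not proportional. Every point of $C$ has at most two nonzero coordinates, and for $i\sim j$ the points of $C$ supported in $\{i,j\}$ are those of $L_{ij}$. For $\tau\in D\setminus\{0\}$ define the three-point set
$$S_{j,\tau}=\{e_j\}\cup\{e_j+\tau(e_i+e_j)\colon i\sim j\}\subset C.$$
\begin{lemma}\label{span}
The set $S_{j,\tau}$ is linearly independent, and its $\mathbb F_2$-span meets $C$ only in $S_{j,\tau}$.
\end{lemma}
\begin{proof}
Let $i,i'$ be the two indices related to $j$. Independence is seen in the coordinates $i$, $i'$ and $j$. A sum of two of the points has $\sigma=0$. The sum of all three is $e_j+\tau e_i+\tau e_{i'}$, which has three nonzero coordinates.
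\end{proof}
\begin{lemma}\label{lines}
Let $j\in\{1,2,3,4\}$, and let $\beta,\delta\in F_0\setminus\{0\}$ satisfy $\beta+\delta=1$. There is a $\tau\in D\setminus\{0\}$ such that, for all $z\in X$,
$$e_j+\delta z\in C\ \text{ and }\ e_j+\beta z\in C\quad\implies\quad e_j+z\in S_{j,\tau}.$$
\end{lemma}
\begin{proof}
Put $\rho=\beta/\delta\in F_0\setminus\{0,1\}$. There is at most one $t\in D\setminus\{0\}$ with $\rho t\in D$. Indeed, two such elements would generate $D$, so multiplication by $\rho$ would permute the three nonzero elements of $D$. Taking their product would give $\rho^3=1$, contrary to \eqref{nocube}. If such a $t$ exists, put $\tau=t+\rho t$. Otherwise choose $\tau$ arbitrarily.

The implication is clear for $z=0$. Let $z\neq0$, and suppose that $y=e_j+\delta z$ and $y'=e_j+\beta z$ are in $C$. Their $j$-th coordinates cannot both vanish, as that would give $\delta z_j=\beta z_j=1$. So one of them lies in some $L_{ij}$. Then $z$ is supported in $\{i,j\}$, and both lie in $L_{ij}$. Hence $\delta z=t(e_i+e_j)$ and $\beta z=\rho t(e_i+e_j)$, with $t,\rho t\in D\setminus\{0\}$. Adding these gives $z=\tau(e_i+e_j)$.
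\end{proof}

\subsection{The Choice of Signs}
\begin{definition}
The \emph{exceptional set} is
$$Z=X_0\cup\left\{\kappa e_j\colon 1\leq j\leq4,\ \kappa\in F,\ N(1+\kappa)\,(1+N(\kappa))=1\right\}.$$
\end{definition}
\begin{lemma}\label{thin}
For every $x\neq0$ there are at most three $k\in T$ with $kx\in Z$.
\end{lemma}
\begin{proof}
If $kx$ and $k'x$ are in $X_0$, then $k'/k\in T\cap F_0=\{1\}$. For the second part of $Z$, it may be assumed that $x\in Fe_j$, and $j$ is then unique. The points $\kappa e_j$ of $Tx$ have a common value of $N(\kappa)$. The defining equation then determines $N(1+\kappa)=1+\kappa+\bar\kappa+N(\kappa)$. So $\kappa$ has prescribed norm and trace, which leaves at most two possibilities.
\end{proof}
The next result is an application of the probabilistic method.
\begin{proposition}\label{signs}
For all sufficiently large odd $r$, there is a function $\zeta:X\setminus Z\to\{\pm1\}$ with the following property. For every $\mathbb F_2$-subspace $Y\subseteq X$ of dimension at most $52$, and every $\pi:Y\setminus\{0\}\to\{\pm1\}$, there is a $k\in T$ such that
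$$ky\notin Z\quad\text{and}\quad\zeta(ky)=\pi(y)\qquad(y\in Y\setminus\{0\}).$$
\end{proposition}
\begin{proof}
Choose the values of $\zeta$ independently and uniformly at random. Put $M=2^{52}$, fix $(Y,\pi)$ with $Y\neq\{0\}$, and write $Y^\times=Y\setminus\{0\}$. By Lemma \ref{thin}, at least $q-3M$ elements $k\in T$ have $kY^\times\cap Z=\emptyset$. For a given $k$, there are at most $M^2$ elements $k'$, including $k$, such that $k'Y^\times$ meets $kY^\times$. A greedy choice therefore gives at least $(q-3M)/M^2$ pairwise disjoint sets $kY^\times$ which avoid $Z$.

Each of them carries the required signs with probability at least $2^{-M}$, and these events are independent. There are at most $|X|^{52}2^M=q^{416}2^M$ pairs $(Y,\pi)$. So the probability that some pair has no suitable $k$ is at most
$$q^{416}\,2^M\left(1-2^{-M}\right)^{(q-3M)/M^2},$$
which tends to zero as $q\to\infty$.
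\end{proof}
\textbf{From now on, $r$ and $\zeta$ are fixed as in Proposition \ref{signs}.} No attempt has been made to keep $q$ small.

\section{The Model}\label{model}
\subsection{The Single System}
Fix $0<s<1$, and put
\begin{equation}\label{eps}
\eps=\frac{1-s}{2|X|},\qquad y_*=ce_2+(1+c)e_4\in L_{24}.
\end{equation}
Define $w:X\to[-1,1]$ by
\begin{equation}\label{w}
w(x)=\begin{cases}
1, & x=0,\\
s, & x\in C\setminus\{y_*\},\\
-s, & x=y_*,\\
0, & x\in Z\setminus C_0,\\
\eps\,\zeta(x), & x\notin Z.
\end{cases}
\end{equation}
A \emph{character} will mean a homomorphism from an additive group to $\{\pm1\}$. The system $A$ has $V_A=\mathbb R^X$ and $u_A(f)=f(0)$. Its group $G_A$ consists of the maps
$$f\mapsto\bigl(x\mapsto\chi(x)f(kx)\bigr)\qquad(k\in T,\ \chi\text{ a character of }X),$$
and its state space $\Omega$ is the convex hull of the orbit $G_Aw$. The cone $\mathcal E_A$ is generated by the functionals
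\begin{equation}\label{effects}
m_x^{\pm}(f)=\tfrac12\bigl(f(0)\pm v_xf(x)\bigr)\quad(x\neq0),\qquad
v_x=\begin{cases}s, & x\in Te_1\cup\dots\cup Te_4,\\ \eps^2, & \text{otherwise.}\end{cases}
\end{equation}
Two families of mixed states will be needed.
\begin{proposition}\label{supply}
Let $h:X\to\mathbb R$ with $h(0)=0$. Then $\one_0+h\in\Omega$ in each of the following cases:
\begin{enumerate}
\item $h$ is supported on at most $52$ points, and $|h|\leq\eps$;
\item $h$ is supported on a set $S_{j,\tau}$, and $|h|\leq s$.
\end{enumerate}
\end{proposition}
\begin{proof}
For an $\mathbb F_2$-subspace $Y\subseteq X$, the average of the characters which are trivial on $Y$ is $\one_Y$. Therefore
\begin{equation}\label{cut}
f\in\Omega\implies f\,\one_Y\in\Omega.
\end{equation}
\begin{enumerate}
\item Let $Y$ be the $\mathbb F_2$-span of the support of $h$. Given $\pi:Y\setminus\{0\}\to\{\pm1\}$, extended by zero, choose $k$ as in Proposition \ref{signs}. Applying \eqref{cut} to $x\mapsto w(kx)$ gives $\one_0+\eps\pi\in\Omega$. The function $h$ is a convex combination of the functions $\eps\pi$.
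\item Let $Y$ be the $\mathbb F_2$-span of $S=S_{j,\tau}$. Since $Y\subseteq X_0\subseteq Z$, Lemma \ref{span} gives $w\one_Y=\one_0+w\one_S$, and this lies in $\Omega$ by \eqref{cut}. As $S$ is independent, multiplication by characters changes the signs on $S$ arbitrarily. The conclusion again follows by convexity.\qedhere
\end{enumerate}
\end{proof}
\begin{proposition}\label{Asystem}
$A$ is a reversible system.
\end{proposition}
\begin{proof}
By Proposition \ref{supply} (1), $\Omega$ contains $\one_0\pm\eps\one_x$ for every $x\neq0$, so it spans $V_A$. Every state satisfies $|f|\leq f(0)=1$, so the $m_x^\pm$ are nonnegative on $\Omega$. They are permuted by $G_A$, they span $V_A^*$, and $m_x^++m_x^-=u_A$. Reversibility follows from Lemma \ref{orbit}.
\end{proof}

\subsection{The Composite}
Identify $V_A\otimes V_A$ with $\mathbb R^{X\times X}$. Let $U_2(F)$ be the group of $2\times2$ matrices $g$ over $F$ with $g^{-1}=\bar g^{\,\mathrm t}$. It acts on $X\times X$ by
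\begin{equation}\label{g}
g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad g(a,b)=(\alpha a+\beta b,\ \gamma a+\delta b).
\end{equation}
Let $G_{AA}$ be the finite group of maps
$$\psi\mapsto\chi\cdot(\psi\circ g)\qquad(g\in U_2(F),\ \chi\text{ a character of }X\times X).$$
It preserves $u_{AA}(\psi)=\psi(0,0)$. It contains the swap and, through the diagonal matrices, all products of elements of $G_A$. Let $\Omega_{AA}$ be the convex hull of $G_{AA}(w\otimes w)$, and let $\mathcal E_{AA}$ be the cone generated by the $G_{AA}$-translates of product effects.

By Lemma \ref{orbit}, the extreme points of $\Omega_{AA}$ are the functions $\chi\cdot\psi_g$, where
\begin{equation}\label{psi}
\psi_g(a,b)=w(\alpha a+\beta b)\,w(\gamma a+\delta b).
\end{equation}
It remains to verify that their conditional states belong to $A$.

\section{Conditioning Results}\label{cond}
The rows and columns of $g\in U_2(F)$ have norm one, so for some $n\in F_0$,
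$$N(\alpha)=N(\delta)=n,\qquad N(\beta)=N(\gamma)=1+n.$$
If $n\in\{0,1\}$, then $g$ is a monomial matrix and $\psi_g$ is a product of pure states. Otherwise call $g$ \emph{mixing}. No entry of a mixing matrix equals $0$ or $1$, and $\alpha\neq\gamma$.
\begin{definition}
Let $g$ be mixing. A point $(a,b)\in X\times X$ is \emph{large} if both components of $g(a,b)$ lie in $C_0$. It is \emph{medium} if one component lies in $C_0$ and the other lies outside $Z$. All other points are \emph{small}.
\end{definition}
By \eqref{w}, $|\psi_g|\leq\eps$ at a medium point, and $|\psi_g|\leq\eps^2$ at a small point.
\begin{lemma}\label{basic}
Let $g$ be mixing.
\begin{enumerate}
\item For each $b$, there are at most $26$ vectors $a$ such that $(a,b)$ is not small.
\item If $a\neq0$, then $(a,0)$ is not large. If it is medium, then $|\psi_g(a,0)|=s\eps$.
\item The points $(0,e_j)$ are small.
\end{enumerate}
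\end{lemma}
\begin{proof}
\begin{enumerate}
\item Each component of $g(a,b)$ is an injective function of $a$, and $|C_0|=13$.
\item The vectors $\alpha a$ and $\gamma a$ are nonzero, distinct and proportional. So they are not both in $C_0$, and if one is in $C_0$ then it is in $C$.
\item The vectors $\beta e_j$ and $\delta e_j$ have coordinate sums outside $\{0,1\}$.\qedhere
\end{enumerate}
\end{proof}
Conditioning on $m_{e_j}^{\pm}$ adds a multiple of $\psi_g(\,\cdot\,,e_j)$ to $\psi_g(\,\cdot\,,0)$. The second part of the exceptional set was chosen so that their medium values never coincide in position.
\begin{lemma}\label{overlap}
Let $g$ be mixing. There is no $a\in X$ such that $(a,0)$ and $(a,e_j)$ are both medium.
\end{lemma}
\begin{proof}
Suppose that there is. Exchanging the rows of $g$ does not change the medium points. So it may be assumed that $y:=\alpha a\in C$ and $\kappa y\notin Z$, where $\kappa=\gamma/\alpha\neq0$. Since $N(\kappa)=(1+n)/n$,
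\begin{equation}\label{normrel}
N(\delta)\,(1+N(\kappa))=1.
\end{equation}
Now $g(a,e_j)=(y+\beta e_j,\ \kappa y+\delta e_j)$. The first component has coordinate sum $1+\beta\notin\{0,1\}$, so it is not in $C_0$. Hence $y':=\kappa y+\delta e_j\in C_0$.

If $y'=0$, applying $\sigma$ gives $\kappa=\delta$. Then \eqref{normrel} reads $n(1+n)=1$, contrary to \eqref{nocube}. So $y'\in C$, and applying $\sigma$ gives $\delta=1+\kappa$. Thus
\begin{equation}\label{Zrel}
N(1+\kappa)\,(1+N(\kappa))=1,\qquad y'+e_j=\kappa(y+e_j).
\end{equation}
If $y=e_j$, the first equation says that $\kappa y\in Z$, a contradiction. If $y\neq e_j$, the second equation gives $\kappa\in F_0$, because $y,y'\in X_0$. The first then reads $(1+\kappa)^4=1$, so $\kappa=0$, again a contradiction.
\end{proof}
Large points can occur, but only in the absence of medium ones.
\begin{lemma}\label{real}
Let $g$ be mixing, and suppose that some point $(a,e_j)$ is large. Then no point $(a,0)$ or $(a,e_j)$ is medium. Moreover, there are $k\in T$ and $\tau\in D\setminus\{0\}$ such that every large point $(a,e_j)$ satisfies
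$$ka\in S_{j,\tau},\qquad|\psi_g(a,e_j)|=s^2.$$
\end{lemma}
\begin{proof}
Let $(a,e_j)$ be any large point, and write $g(a,e_j)=(y,y')$. Inverting $g$ gives $e_j=\bar\beta y+\bar\delta y'$, and so
$$1=\bar\beta\,\sigma(y)+\bar\delta\,\sigma(y').$$
Since $\sigma(y),\sigma(y')\in\{0,1\}$ and $\beta,\delta\neq1$, both $y$ and $y'$ lie in $C$, and $\beta+\delta=1$. In particular $|\psi_g(a,e_j)|=s^2$. Also
$$1=N(\beta)+N(1+\beta)=1+\beta+\bar\beta,$$
so $\beta,\delta\in F_0$. The first column of $g$ has norm one and is orthogonal to the second, so $(\alpha,\gamma)=(k\delta,k\beta)$ for some $k\in T$. Therefore
\begin{equation}\label{realform}
g(a,b)=(\delta ka+\beta b,\ \beta ka+\delta b)\qquad(a,b\in X).
\end{equation}

Let $b\in\{0,e_j\}$. If one component of \eqref{realform} lies in $X_0$, then so does $ka$, and hence so does the other component. As $C_0\subseteq X_0\subseteq Z$, the point $(a,b)$ is not medium.

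Finally, write $ka=e_j+z$. Then $g(a,e_j)=(e_j+\delta z,\ e_j+\beta z)$, and Lemma \ref{lines} provides $\tau$.
\end{proof}
\begin{proposition}\label{steer}
For every $\psi\in\Omega_{AA}$ and $m\in\mathcal E_A$, the function $(\operatorname{id}\otimes m)(\psi)$ lies in $\mathbb R_{\geq0}\,\Omega$.
\end{proposition}
\begin{proof}
By linearity, take $\psi=\chi\cdot\psi_g$ and $m=m_b^\pm$. Write $\chi(a,b)=\chi_1(a)\chi_2(b)$. The factor $\chi_1$ preserves $\Omega$, and the factor $\chi_2$ can only exchange $m_b^+$ with $m_b^-$. So it suffices to show that
$$f(a):=\psi_g(a,0)+\theta\,\psi_g(a,b),\qquad\theta=\pm v_b,$$
defines an element of $\mathbb R_{\geq0}\,\Omega$. This is clear if $g$ is monomial, so let $g$ be mixing. It will be shown that
\begin{equation}\label{decomp}
f=\one_0+s\,h+R,\qquad\text{with }\ \one_0+h\in\Omega\ \text{ and }\ |R|\leq2\eps^2.
\end{equation}
\begin{enumerate}
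\item[\textbf{Case 1}:] $b\notin Te_1\cup\dots\cup Te_4$. Then $|\theta|=\eps^2$. Let $s\,h(a)=\psi_g(a,0)$ when $(a,0)$ is medium, and let $h(a)=0$ otherwise. By Lemma \ref{basic}, $h(0)=0$, $h$ is supported on at most $26$ points, $|h|\leq\eps$, and $|R|\leq2\eps^2$. Proposition \ref{supply} (1) applies.

\item[\textbf{Case 2}:] $b\in Te_j$ for some $j$. Then $|\theta|=s$. After multiplying the second column of $g$ by an element of $T$, it may be assumed that $b=e_j$.
\begin{enumerate}
\item[\textbf{Subcase 2a}:] No point $(a,e_j)$ is large. Let $s\,h$ be the contribution to $f$ of the medium points $(a,0)$ and $(a,e_j)$. By Lemma \ref{basic}, $h(0)=0$ and $h$ is supported on at most $52$ points. Each contribution has absolute value at most $s\eps$, and by Lemma \ref{overlap} there is at most one for each $a$. So $|h|\leq\eps$, and Proposition \ref{supply} (1) applies. Only small points contribute to $R$.

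\item[\textbf{Subcase 2b}:] Some point $(a,e_j)$ is large. Let $s\,h$ be the contribution to $f$ of these large points. By Lemma \ref{real}, $|h|\leq s^2$ and $h$ is supported on $k^{-1}S_{j,\tau}$. So $\one_0+h\in\Omega$, by Proposition \ref{supply} (2) and the invariance of $\Omega$ under $G_A$. By Lemmas \ref{basic} (2) and \ref{real}, only small points contribute to $R$.
\end{enumerate}
\end{enumerate}
This proves \eqref{decomp}. It can be rewritten as
$$f=s(\one_0+h)+\sum_{x\neq0}\frac{|R(x)|}{\eps}\Bigl(\one_0+\eps\operatorname{sgn}(R(x))\,\one_x\Bigr)+\Bigl(1-s+R(0)-\sum_{x\neq0}\frac{|R(x)|}{\eps}\Bigr)\one_0.$$
The functions $\one_0$ and $\one_0\pm\eps\one_x$ are states, by Proposition \ref{supply} (1). By \eqref{eps}, the last coefficient is at least
$$1-s-2\eps^2-2\eps(|X|-1)\geq1-s-2\eps|X|=0.$$
So $f$ is a nonnegative combination of states.
\end{proof}
\begin{theorem}\label{ispair}
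$AA$ is a reversible pair.
\end{theorem}
\begin{proof}
The orbit of $w\otimes w$ contains all products of pure states of $A$. So $\Omega_{AA}$ contains all product states and spans $V_A\otimes V_A$, and Definition \ref{composite} (i) holds. Proposition \ref{steer} and invariance under the swap give Definition \ref{composite} (ii).

Product effects are nonnegative on $\Omega_{AA}$, by Propositions \ref{steer} and \ref{Asystem}. Since $\Omega_{AA}$ is invariant under $G_{AA}$, so are their translates. The finitely many translates of the $m_a^\pm\otimes m_b^\pm$ occur in measurements, generate $\mathcal E_{AA}$, and span the dual space. Thus $AA$ is a system. Both $A$ and $AA$ are reversible by Lemma \ref{orbit}.
\end{proof}

\section{Correlations}\label{corr}
\subsection{The PR Box}
\begin{theorem}\label{prthm}
Let $0<\lambda<1$, and take $s=\lambda^{1/4}$. An element of order two of $G_{AA}$ sends $w\otimes w$ to a state which realises $p_\lambda$.
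\end{theorem}
\begin{proof}
The matrix
$$g=\begin{pmatrix}c&1+c\\1+c&c\end{pmatrix}$$
is symmetric, has entries in $F_0$, and squares to the identity. So it lies in $U_2(F)$, and $\psi\mapsto\psi\circ g$ is an element of order two which sends $w\otimes w$ to $\psi_g$.

Let $i\in\{1,2\}$ and $j\in\{3,4\}$. The components of $g(e_i,0)$ and of $g(0,e_j)$ lie in $X_0\setminus C_0$, so $\psi_g(e_i,0)=\psi_g(0,e_j)=0$. On the other hand,
$$g(e_i,e_j)=\bigl(ce_i+(1+c)e_j,\ (1+c)e_i+ce_j\bigr)$$
consists of two distinct points of $L_{ij}$, one of which is $y_*$ exactly when $(i,j)=(2,4)$. So $\psi_g(e_i,e_j)=\omega_{ij}s^2$. By \eqref{effects},
$$\bigl(m_{e_i}^{\xi}\otimes m_{e_j}^{\eta}\bigr)(\psi_g)=\tfrac14\bigl(1+s^4\,\omega_{ij}\,\xi\eta\bigr),$$
which is \eqref{pr}.
\end{proof}

\subsection{Many Parties}
The \emph{minimal product} of finitely many systems is the system on their tensor product whose states are the mixtures of product states, whose effect cone is the closed cone generated by product effects, and whose reversible transformations are the products of reversible transformations. A minimal product of reversible systems is reversible: every pure state is a product of pure states, and these products form one orbit.
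\begin{theorem}\label{many}
Let a set $I$ be partitioned into two-element subsets, and assign a reversible pair to each of them. There are reversible systems $A_J$, indexed by the finite non-empty sets $J\subseteq I$, such that:
\begin{enumerate}
\item on each of the two-element subsets $A_J$ is the given pair, and on each of its points it is the corresponding single system;
\item if $J\cap J'=\emptyset$, then $A_{J\cup J'}$ is a locally tomographic composite of $A_J$ and $A_{J'}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call the non-empty intersections of $J$ with the two-element subsets its \emph{blocks}. Each block carries a pair or a single system. Let $A_J$ be their minimal product. It is reversible, and (1) holds.

Each block of $J\cup J'$ is a block of $J$, a block of $J'$, or a pair with one point in each. So Definition \ref{composite} (i) follows block by block. For (ii), it is enough to condition a product of block states on a product of block effects of $J'$. A block inside $J'$ contributes a nonnegative number, and a block inside $J$ contributes its state. A divided pair contributes a nonnegative multiple of a state of its point in $J$. The result lies in $\mathbb R_{\geq0}\,\Omega_{A_J}$, and the same argument applies with $J$ and $J'$ exchanged.
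\end{proof}
Given finitely many reversible pairs, let $J$ contain one point from each, and let $J'$ contain the others. Then $A_J$ and $A_{J'}$ are copies of the same system, and their swap is the product of the individual swaps. So $A_{J\cup J'}$ is again a reversible pair, called the \emph{product} of the given pairs.

\subsection{All No-Signalling Behaviours}
In a \emph{wiring}, two parties share a finite random variable and finitely many boxes. Each party queries its own halves of the boxes, choosing each query as a function of its input, the random variable and its earlier outputs, and then computes its final output. There is no communication.
\begin{theorem}[Forster--Wolf \cite{fow}]\label{fw}
Every bipartite no-signalling behaviour with finite input and output sets can be approximated arbitrarily well by wirings of finitely many PR boxes.
\end{theorem}
\begin{theorem}\label{all}
Every bipartite no-signalling behaviour with finite input and output sets, and with all probabilities positive, is realised by a reversible pair with finitely many pure states.
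\end{theorem}
\begin{proof}
Fix the input and output sets. Let $\mathcal N$ be the polytope of no-signalling behaviours, and let $\mathcal R\subseteq\mathcal N$ be the set of those realised by reversible pairs with finitely many pure states.

The set $\mathcal R$ is convex. To mix two of its elements, take the product of the two pairs with a classical pair holding a shared bit, and let that bit decide which pair is measured.

Next, consider a wiring of $\ell$ PR boxes. Take the product of $\ell$ pairs from Theorem \ref{prthm} with a classical pair holding the shared random variable. For a given input, the effect of each final output of a party is a sum of product effects, one for each transcript leading to that output. These effects sum to the unit, so they form a local measurement. Hence the same wiring, applied to $\ell$ copies of $p_\lambda$, gives an element of $\mathcal R$. Its entries are polynomials in $\lambda$. Letting $\lambda\to1$ and applying Theorem \ref{fw} shows that $\mathcal R$ is dense in $\mathcal N$.

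A convex set has the same relative interior as its closure, so $\mathcal R$ contains the relative interior of $\mathcal N$. Finally, $\mathcal N$ is the intersection of an affine space with the nonnegative orthant, so every behaviour with positive entries lies in its relative interior.
\end{proof}

\subsection{Stronger Hypotheses}\label{limits}
In Theorem \ref{many} each subsystem interacts with one partner only. The obvious way of letting all copies of $A$ interact does not work.
\begin{remark}
Suppose that $U_4(F)$ acts on four copies of $A$ as in \eqref{g}. The $4\times4$ matrix $g$ with zeros on the diagonal and ones elsewhere is unitary, and $\psi=w^{\otimes4}\circ g$ satisfies
$$\psi(e_1,0,0,0)=\psi(0,e_2,0,0)=s^3,\qquad\psi(e_1,e_2,0,0)=s^2\,w(e_1+e_2)^2=0.$$
The effect $m_{e_1}^-\otimes m_{e_2}^-\otimes u_A\otimes u_A$ would therefore have probability $(1-2s^4)/4$. This is negative exactly when the CHSH value $4s^4$ exceeds two.
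\end{remark}
A derivation of Tsirelson's bound from reversibility may therefore still be possible. By Theorem \ref{prthm}, it must use a hypothesis beyond Definition \ref{pair}. Two candidates suggest themselves.
\begin{question}
Is there an $n$ such that Tsirelson's bound holds in every locally tomographic model of $n$ identical systems, in which each set of subsystems is reversible and each permutation of the systems is a reversible transformation?
\end{question}
\begin{question}
Can a reversible pair violate Tsirelson's bound if every nonnegative functional on the local state space is an effect?
\end{question}
The dimension $|X|=q^8$ produced by Proposition \ref{signs} is extremely large.
\begin{question}
What is the least dimension of the single system in a reversible pair which violates Tsirelson's bound?
\end{question}

\end{document}
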